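\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmr}{\mathrm{r}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\rmQ}{\mathrm{Q}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}

\title[Trace ideals and birational extensions]{A short proof of the
Goto--Isobe--Kumashiro theorem on trace ideals and birational extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

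\begin{abstract}
Goto, Isobe, and Kumashiro determined the one-dimensional Cohen--Macaulay
local rings $(R,\m)$ over which every finite birational extension is the
endomorphism ring of a regular trace ideal. A short and self-contained proof
of their theorem is given. The main step is a one-line identity, which shows
that for such a ring $\m$ remains prime in $\m:\m$, unless $R$ is Gorenstein.
Their description of the modules whose submodules are all trace modules is
also given a short proof.
\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section{Introduction}

The purpose of this note is to simplify the proof of a theorem which detects
the Gorenstein property of a ring by means of its trace ideals. Let $R$ be a
commutative Noetherian ring with total ring of fractions $\rmQ(R)$. A
submodule $Y$ of an $R$-module $X$ is called a \emph{trace module} in $X$, if
$Y=\sum_{g\in\Hom_R(M,X)}g(M)$ for some $R$-module $M$. The trace modules in
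$R$ are the \emph{trace ideals}. Write $\calX_R$ for the set of trace ideals
which are \emph{regular}, that is, contain a non-zerodivisor. Write $\calY_R$
for the set of rings $A$ with $R\subseteq A\subseteq\rmQ(R)$ which are finitely
generated as $R$-modules. Taking endomorphism rings gives a map
\[
\rho:\calX_R\to\calY_R,\qquad \rho(I)=I:I.
\]

Following work of H. Lindo and N. Pande \cite{L,LP} on trace ideals, S. Goto,
R. Isobe, and S. Kumashiro \cite{GIK} made a systematic study of this map,
which has since been used, for instance, in \cite{DMS,D}. Their main theorem
reads as follows.

\begin{thm}[{\cite[Theorem 5.2]{GIK}}]\label{main}
For a one-dimensional Cohen--Macaulay local ring $(R,\m)$ with $B=\m:\m$, the
three conditions below are equivalent.
\begin{enumerate}[{\rm (1)}]
\item The map $\rho$ is bijective.
\item The map $\rho$ is surjective.
\item $R$ is Gorenstein, or else both of the following hold.
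\begin{enumerate}[{\rm (i)}]
\item $B$ is a DVR whose maximal ideal is $\m$.
\item No field lies strictly between $R/\m$ and $B/\m$.
\end{enumerate}
\end{enumerate}
These conditions imply that $R$ is almost Gorenstein in the sense of
\cite{GMP}.
\end{thm}

The substance of the theorem is that a non-Gorenstein ring satisfying (2) must
satisfy (i). The only earlier proof we know is the original one. It first
observes that no ring lies strictly between $R$ and $B$
(\cite[Proposition 5.4]{GIK}). It then passes to the completion, computes the
Jacobson radical of $B$ by comparing $R[x]$ with $R[x^2]$, deduces that $B$ is
normal, splits $B$ into a product of DVRs, and uses idempotents to show that
there is only one factor (\cite[Theorem 5.5]{GIK}).

We keep the first observation and replace this analysis by one line. If
$x,y\in B\setminus\m$ and $xy\in\m$, then
\[
B=R+xB=R+x(R+yB)=R+Rx,
\]
so that $R$ is Gorenstein. In the non-Gorenstein case, therefore, $\m$ is prime
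in $B$, and it follows at once that $B$ is local and is a DVR.

The rings $R+xB$ are a familiar device in the theory of minimal ring
extensions, which goes back to D. Ferrand and J.-P. Olivier \cite{FO}. There a
similar substitution shows that the conductor is prime in the \emph{smaller}
ring. One could also deduce that $B/\m$ is a field from their classification of
the minimal extensions of a field, but the identity above makes that
classification unnecessary.

Section 2 recalls, with proofs, two well-known lemmas and the classical
Gorenstein case. Theorem \ref{main} is proved in Section 3, where the almost
Gorenstein property is checked from its definition instead of being deduced
from \cite[Theorem 5.1]{GMP}. In Section 4, which is not needed for Theorem
\ref{main}, we shorten the proof of another theorem of \cite{GIK}, on modules
whose submodules are all trace modules. Only textbook facts are used without
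proof, and references to research papers serve to give credit.

Throughout, $\ell(-)$ denotes length over $R$. For $R$-submodules $L,M$ of
$\rmQ(R)$ we put $L:M=\{z\in\rmQ(R)\mid zM\subseteq L\}$ and $L^*=R:L$. A
\emph{fractional ideal} is a finitely generated $R$-submodule of $\rmQ(R)$
containing a non-zerodivisor of $R$.

\section{Trace ideals and the Gorenstein case}

We shall recognize trace modules by the following criterion.

\begin{lem}[{\cite[Lemma 2.3]{L}}]\label{trace}
A submodule $Y$ of $X$ is a trace module in $X$ if and only if
$f(Y)\subseteq Y$ for every $f\in\Hom_R(Y,X)$. In particular, a regular ideal
$I$ belongs to $\calX_R$ if and only if $R:I=I:I$.
\end{lem}

\begin{proof}
If $Y=\sum_{g\in\Hom_R(M,X)}g(M)$, then $f(Y)=\sum_g(f\circ g)(M)\subseteq Y$.
For the converse, take $M=Y$. The last assertion holds because the $R$-linear
maps $I\to R$ are the multiplications by elements of $R:I$.
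\end{proof}

From here to the end of Section 3, $(R,\m)$ is a one-dimensional
Cohen--Macaulay local ring and $k=R/\m$. For a fractional ideal $L$ and a
non-zerodivisor $a\in\m$ we have
\begin{equation}\label{type}
\Ext^1_R(k,L)\cong\Hom_R(k,L/aL)\cong(L:\m)/L.
\end{equation}
Thus the Cohen--Macaulay type of $R$ is $\rmr(R)=\ell((R:\m)/R)$, and $R$ is
Gorenstein exactly when this number is $1$.

\begin{lem}\label{dvr}
We have $R:\m\ne R$. If $R:\m\ne\m:\m$, then $R$ is a DVR.
\end{lem}

\begin{proof}
The first assertion says that $\rmr(R)\ge1$. If $z\m\subseteq R$ and
$z\m\not\subseteq\m$, then $z\m=R$, so that $\m=z^{-1}R$ is principal.
\end{proof}

The Gorenstein case of Theorem \ref{main} (\cite[Corollary 2.8]{GIK}) rests on
the reflexivity of fractional ideals (see \cite{B}). We include the usual
length count.

\begin{prop}\label{gor}
If $R$ is Gorenstein, then $\rho$ is bijective.
\end{prop}

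\begin{proof}
For fractional ideals $M\subseteq L$ we have $\ell(M^*/L^*)\le\ell(L/M)$.
Indeed, by taking a composition series we may assume that $L=M+Rx$ with
$\m x\subseteq M$, and then multiplication by $x$ embeds $M^*/L^*$ into
$(R:\m)/R\cong k$. Hence, for a non-zerodivisor $a$ of $R$ lying in $L$,
\[
\ell(L^{**}/aR)\le\ell(a^{-1}R/L^*)\le\ell(L/aR).
\]
As $L\subseteq L^{**}$, we get $L=L^{**}$.

Since $\rho(I)=I^*$ by Lemma \ref{trace}, $\rho$ is injective. If
$A\in\calY_R$, then $I=A^*$ is a regular ideal of $R$ with
$A\subseteq I:I\subseteq I^*=A$. Thus $I\in\calX_R$ and $\rho(I)=A$.
\end{proof}

\section{Non-Gorenstein rings for which $\rho$ is surjective}

Our goal in this section is Theorem \ref{main}. Put $B=\m:\m\in\calY_R$, so
that $\m$ is an ideal of $B$. If $R$ is not Gorenstein, then it is not a DVR,
and Lemma \ref{dvr} gives
\begin{equation}\label{B}
B=R:\m\qquad\text{and}\qquad\ell(B/R)=\rmr(R)\ge2.
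\end{equation}
Here is the main step.

\begin{prop}\label{key}
If $R$ is not Gorenstein and $\rho$ is surjective, then conditions {\rm (i)}
and {\rm (ii)} of Theorem {\rm \ref{main}} hold.
\end{prop}

\begin{proof}
Let $A$ be a ring with $R\subsetneq A\subseteq B$. Then $A=\rho(I)=R:I$ for
some $I\in\calX_R$, and $I\subseteq\m$ since $A\ne R$. Hence
$A\supseteq R:\m=B$, that is, $A=B$. This gives (ii), by taking preimages under
$B\to B/\m$.

The ideal $R:B$ of $R$ is proper and contains $\m$, so it equals $\m$.
Therefore, for every $x\in B\setminus\m$, the ring $R+xB$ differs from $R$ and
must be $B$. If $x,y\in B\setminus\m$ and $xy\in\m$, then $xyB\subseteq\m$,
whence
\[
B=R+xB=R+x(R+yB)=R+Rx.
\]
As $\m x\subseteq R$, this yields $\ell(B/R)\le1$, contrary to \eqref{B}. Thus
$B/\m$ is a domain, and being finite over $k$, it is a field.

Because $B$ is finite over $R$, all its maximal ideals contain $\m$. Hence
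$(B,\m)$ is a one-dimensional Noetherian local ring. Since
$R\subseteq B\subseteq\rmQ(R)$, it is Cohen--Macaulay with $\rmQ(B)=\rmQ(R)$.
Lemma \ref{dvr}, applied to $B$, shows first that $B:\m\ne B=\m:\m$, and then
that $B$ is a DVR.
\end{proof}

For the converse we list the members of $\calX_R$ and $\calY_R$, as is done in
\cite[Proposition 5.1 and Theorem 5.5 (4)]{GIK} for complete rings.

\begin{prop}\label{conv}
If $R$ is not Gorenstein and satisfies {\rm (i)} and {\rm (ii)}, then
$\calX_R=\{R,\m\}$, $\calY_R=\{R,B\}$, and $\rho$ is bijective.
\end{prop}

\begin{proof}
By \eqref{B} we have $\m\in\calX_R$ and $\rho(\m)=B\ne R=\rho(R)$. Any
$A\in\calY_R$ is integral over $R$, so it lies in the DVR $B$. Then $A/\m$ is a
domain finite over $k$, hence a field, and $A\in\{R,B\}$ by (ii).

Let $I\in\calX_R$ with $I\ne R$. Then $B=R:\m\subseteq R:I=I:I$, so that $I$
is an ideal of $B$, say $I=aB$. From $(a^{-1}\m)I=\m$ we get
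$a^{-1}\m\subseteq R:I=I:I$, and hence $\m=(a^{-1}\m)I\subseteq I$.
\end{proof}

Recall from \cite[Section 3]{GMP} that $R$ is \emph{almost Gorenstein}, if some
proper ideal $I$ is a canonical module of $R$ and satisfies
$\rme_1(I)\le\rmr(R)$. Here the Hilbert coefficients are defined by
$\ell(R/I^n)=\rme_0(I)n-\rme_1(I)$ for $n\gg0$. Recall also that a faithful
maximal Cohen--Macaulay module of type one over a Cohen--Macaulay local ring is
a canonical module (\cite[Proposition 3.3.13]{BH}).

\begin{proof}[Proof of Theorem {\rm \ref{main}}]
The implication (1) $\Rightarrow$ (2) is trivial, (2) $\Rightarrow$ (3) is
Proposition \ref{key}, and (3) $\Rightarrow$ (1) follows from Propositions
\ref{gor} and \ref{conv}.

It remains to show that (3) makes $R$ almost Gorenstein. If $R$ is Gorenstein,
any parameter ideal $I$ is canonical and has $\rme_1(I)=0$. Otherwise, choose
an $R$-module $K$ with $R\subseteq K\subseteq B$ and $\ell(B/K)=1$. If
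$z\in K:\m$, then $z\m$ is a proper ideal of $B$, so that $z\m\subseteq\m$ by
(i). Hence $K:\m=B$. By \eqref{type} the fractional ideal $K$ has type one, and
so it is a canonical module. Write $\m=tB$ and put $I=tK\subseteq\m$. Then
\[
\ell(R/I^n)=\ell(R/t^nR)-\ell(t^nK^n/t^nR)=n\,\ell(R/tR)-\ell(K^n/R).
\]
The chain $K\subseteq K^2\subseteq\cdots$ stabilizes inside $B$, and therefore
$\rme_1(I)\le\ell(B/R)=\rmr(R)$.
\end{proof}

The non-Gorenstein alternative in the theorem does occur.

\begin{ex}[{cf. \cite[Proposition 5.1]{GIK}}]
Let $F/k$ be a field extension of degree three and $R=k+tF[[t]]$. Then
$\m=tF[[t]]$ and $B=F[[t]]$, so that (i) and (ii) hold, while
$\rmr(R)=\ell(B/R)=2$.
\end{ex}

\section{Modules whose submodules are all trace modules}

In this section $R$ is an arbitrary commutative Noetherian ring, and
$E=\bigoplus_{\m\in\Max R}\rmE_R(R/\m)$ is the direct sum of the injective
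envelopes of the simple $R$-modules. The next theorem extends
\cite[Theorem 3.5]{LP}. The proof in \cite{GIK} reduces to local rings and uses
the identification of the endomorphism ring of $\rmE_R(R/\m)$ with the
completion. We argue globally instead, by means of double annihilators, whose
relation to trace ideals was pointed out in \cite{LP}.

\begin{thm}[{\cite[Theorem 4.1]{GIK}}]
For an $R$-module $X$, the three conditions below are equivalent.
\begin{enumerate}[{\rm (1)}]
\item All submodules of $X$ are trace modules in $X$.
\item All cyclic submodules of $X$ are trace modules in $X$.
\item $X$ is isomorphic to a submodule of $E$.
\end{enumerate}
\end{thm}

\begin{proof}
The equivalence of (1) and (2) follows from Lemma \ref{trace}, by restricting a
map $Y\to X$ to the cyclic submodules of $Y$. The images of $x\in X$ under the
maps $Rx\to X$ are exactly the elements of $X$ killed by $(0):_Rx$. Hence (2)
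says that
\begin{equation}\label{ann}
(0):_X[(0):_Rx]=Rx\qquad\text{for every }x\in X.
\end{equation}

(2) $\Rightarrow$ (3) Let $\p=(0):_Rx\in\Ass_RX$. Each nonzero
$y\in Rx\cong R/\p$ has annihilator $\p$, so that $Ry=(0):_X\p=Rx$ by
\eqref{ann}. Thus $(0):_X\p$ is simple and $\p$ is maximal. The socle $S$ of
$X$ is therefore isomorphic to $\bigoplus_{\p\in\Ass_RX}R/\p$, which embeds
into $E$. As $E$ is injective, this embedding extends to a map $X\to E$. The
extension has zero kernel, because every nonzero submodule of $X$ contains an
element with prime annihilator, and such an element lies in $S$.

(3) $\Rightarrow$ (2) We may assume that $X\subseteq E$. Since
$\Hom_R(R/\m,E)\cong R/\m$ for each $\m\in\Max R$, induction on length gives
$\ell(\Hom_R(N,E))\le\ell(N)$ for all modules $N$ of finite length. Let
$x\in X$ and $I=(0):_Rx$. The module $Rx\cong R/I$ has finite length, since its
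associated primes are maximal, and
\[
Rx\subseteq(0):_XI\subseteq(0):_EI\cong\Hom_R(R/I,E).
\]
Comparing lengths, we obtain \eqref{ann}.
\end{proof}

\end{document}
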